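# Duality and tenseness for complete Riemannian foliations: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give direct proofs of the three main results of Nozawa's *Haefliger cohomology of complete Riemannian foliations*: duality with basic cohomology, the characterization of strong tenseness, and the strong tenseness of complete Riemannian foliations. The proofs use no spectral sequences and no earlier duality theorem for foliations. They also avoid the smoothing lemma of the original argument, which we show to be false.

## 1. Introduction

### Definitions

Let $\mathcal F$ be a foliation of codimension $n$ on $M$, with total transversal $T$, and let $E$ be a flat vector bundle. Holonomy along leaves gives a pseudogroup $\mathcal H$ of flat bundle maps of $E|_T$. We call $E$ *complete* if any $x,y\in T$ have neighbourhoods $U_x,U_y$ such that every germ of $\mathcal H$ from $U_x$ to $U_y$ extends, in $\mathcal H$, over $U_x$. The foliation is complete if the trivial bundle is.

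Put $\Omega_c=\Omega_c^\bullet(T;E)$. Let $\Lambda_c$ be the span of the forms $h^*\alpha-\alpha$, where $h\in\mathcal H$ and $\alpha\in\Omega_c$ is supported in the image of $h$. Set
$$Q_c=\Omega_c/\Lambda_c,\qquad \widehat Q_c=\Omega_c/\overline\Lambda_c,\qquad N_c=\overline\Lambda_c/\Lambda_c .$$
The first two complexes compute Haefliger cohomology and its reduced version.

The versions with subscript $lc$ allow infinite sums $\sum\alpha_i$ and $\sum(h_i^*\alpha_i-\alpha_i)$, provided each point has an invariant neighbourhood meeting only finitely many supports. This is how local finiteness must be read in [N], which asserts that $Q_{lc}=Q_c$ for compact $M$.

In the complete Riemannian case, the space $T/\overline{\mathcal H}$ of orbit closures has smooth partitions of unity (§3). The space $\Omega_{lc}$ is then topologized by the maps $\alpha\mapsto\phi\alpha\in\Omega_c$, for smooth invariant $\phi$ with compact support in $T/\overline{\mathcal H}$. A form lies in $\Lambda_{lc}$, respectively $\overline\Lambda_{lc}$, exactly when every $\phi\alpha$ lies in $\Lambda_c$, respectively $\overline\Lambda_c$.

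Let $I$ be the complex of invariant forms on $T$, that is, basic forms, with values in $E^*\otimes o_T$, where $o_T$ is the orientation bundle. Let $I_c$ consist of those with compact support in $T/\overline{\mathcal H}$.

### Results

**Theorem A** ([N, Theorems 1.4–1.6]). *If $\mathcal F$ is Riemannian and $E$ is complete, projection and integration give isomorphisms*
$$H^k(Q_c)\cong H^k(\widehat Q_c)\cong H^{n-k}(I)',\qquad H^k(Q_{lc})\cong H^k(\widehat Q_{lc})\cong H^{n-k}(I_c)^* .$$
*These spaces are finite-dimensional if $T/\overline{\mathcal H}$ is compact.*

Here $*$ is the algebraic dual and $'$ the continuous dual. The continuous dual is needed already when the leaf space is a surface of infinite genus.

A foliation of positive dimension is *strongly tense* if its mean curvature form is closed and basic for some metric. For a closed basic 1-form $\kappa$, put $d_\kappa=d+\kappa\wedge$. These connections give exactly the topologically trivial flat line bundles with basic holonomy.

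**Theorem B** ([N, Theorems 1.1 and 1.3]). *Let $\mathcal F$ be any foliation and $\kappa$ a closed basic 1-form. Suppose that a function $\zeta\in\Omega^0_{lc}$ is nonnegative, is positive somewhere on every orbit, and satisfies $d_\kappa\zeta\in\Lambda_{lc}$. Then $\kappa$ is the mean curvature form of a metric, whose induced metric on $TM/T\mathcal F$ can be prescribed. Conversely, if $M$ is closed and $\kappa$ is a mean curvature form, such a $\zeta$ exists.*

**Theorem C** ([N, Corollary 1.10]). *Every complete Riemannian foliation is strongly tense, for a bundle-like metric.*

### Previous work

Haefliger [H] proved Theorem B for closed $M$ and $\kappa=0$, building on Rummler [R] and Sullivan [Su]. On closed manifolds, Theorems A and C are due to Álvarez López [A], Masa [M] and Domínguez [Dom], after special cases by Hector. See [AK] for a heat-flow approach. Reduced duality with trivial coefficients is in [AM], and Theorem C for transversely complete flows is in [NR]. The only earlier treatment of the general statements that I know is [N].

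### What is new

The statements are Nozawa's. The proofs are simplified as follows.

- Theorem A follows from one local proposition and one explicit descent from the frame bundle. The three spectral sequences, Zeeman's comparison theorem and the orientation covers of [N] disappear. Finite-dimensionality becomes formal.
- In Theorem B, we translate one nonnegative form along the leaves and sum. This replaces the exhaustion of transversals and the infinite sequence of modified cocycles.
- In Theorem C, one integration by parts produces the reduced cocycle. Neither Sergiescu's Poincaré duality nor the duality in Theorem A is needed.

One step is not shorter. Our local proposition (§2) takes more work than the smoothing argument of [N]. That argument, however, rests on [N, Lemma 4.8], which is disproved in §6. So the present proof also closes a gap in Theorems A and C.

Beyond textbook material, we use only Rummler's formula and Salem's structure theorem. Both are stated below, and both are also used in [N].

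## 2. Dense subgroups of Lie groups

Let $\Gamma$ be dense in a connected Lie group $A$. Then $[\Gamma,\Gamma]$ is dense in $[A,A]$ for the Lie group topology of the latter, because products of commutators define continuous maps into $[A,A]$.

Let $\rho:\Gamma\to GL(V)$ be a finite-dimensional representation, not necessarily continuous, and let $Y$ be a manifold. The group acts on $C_c^\infty(A\times Y;V)$ by
$$(\gamma f)(a,y)=\rho(\gamma)f(\gamma^{-1}a,y).$$
Let $\Lambda$ be the span of all $(\gamma-1)f$. Let $J$ be the space of smooth $\Gamma$-invariant functions $A\to V^*$. Such a function is determined by its value at $1$, so $\dim J<\infty$.

The first lemma is a version with parameters of an observation of Hector and Nozawa [N, Lemma 5.4].

**Lemma 1.** *Integration against $J$, using left Haar measure, gives a surjection $q:C_c^\infty(A\times Y;V)\to C_c^\infty(Y;J^*)$ with kernel $\overline\Lambda$.*

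*Proof.* First let $Y$ be a point, so that surjectivity is clear. An invariant distribution is the limit of its right convolutions with an approximate identity. These lie in the finite-dimensional space $J$, hence so does the distribution. Hahn–Banach gives $\ker q=\overline\Lambda$.

Choose a linear section $e:J^*\to C_c^\infty(A;V)$. It gives a section for every $Y$. The continuous operator $1-eq$ maps the dense subspace $C_c^\infty(A;V)\otimes C_c^\infty(Y)$ into $\overline\Lambda$, so it maps everything there. ∎

The next proof begins with the Solovay–Kitaev iteration; see [DN], and [K] for perfect groups. Dolgopyat [Dol] used commutators similarly in compact groups, and Meisters [Me] found an analogous identity on $\mathbb R$.

**Lemma 2.** *Let $\Gamma$ be dense in a connected Lie group $P$ with $[\mathfrak p,\mathfrak p]=\mathfrak p$. In the convolution algebra of compactly supported distributions on $P$, the right ideal generated by the $\gamma-1$, $\gamma\in\Gamma$, contains $\mathfrak p$ and every $g-1$, $g\in P$.*

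*Proof.* Fix a left-invariant Riemannian distance and put $m=\dim P$. The *radius* of a word $s_1\cdots s_l$ is $\max_j d(1,s_j\cdots s_l)$. Take $\varepsilon_0$ small, put $\varepsilon_{k+1}=\varepsilon_k^{4/3}$, and choose a finite symmetric set $S\subset\Gamma$ that is $\varepsilon_0$-dense in the unit ball.

We claim that each $g$ in that ball lies within $\varepsilon_k$ of a word in $S$ of length at most $(4m+1)^k$ and of uniformly bounded radius. Given such a word $w$ at stage $k$, write
$$\log(w^{-1}g)=\sum_{j=1}^m[Y_j,Z_j],\qquad Y_j,Z_j=O(\varepsilon_k^{1/2}).$$
This is possible because $\mathfrak p$ has a basis of brackets. Approximate $\exp Y_j$ and $\exp Z_j$ by words $y_j,z_j$ of stage $k$. By Campbell–Hausdorff, $w\prod[y_j,z_j]$ is within $C\varepsilon_k^{3/2}\le\varepsilon_{k+1}$ of $g$. Each final segment of this word is a final segment of $w$, $y_j$ or $z_j$, times at most $4m$ factors $y_i^{\pm1},z_i^{\pm1}$. So the radius grows by $O(\varepsilon_k^{1/2})$, which is summable. This proves the claim.

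Let $\mathbf X=(X_i)$ be a basis of $\mathfrak p$, written as a row, and put $t_k=\varepsilon_k^{1/2}$. Choose words $\mathbf c_k=(c_{k,i})$ of stage $k$ with $\log c_{k,i}=t_kX_i+O(t_k^2)$. The identity
$$\delta_{\exp X}-1=X*\int_0^1\delta_{\exp tX}\,dt \tag{1}$$
gives
$$\mathbf X=t_k^{-1}(\mathbf c_k-1)+\mathbf XR_k .$$
Here $R_k$ is a matrix of measures of bounded total variation, supported within $O(t_k)$ of $1$, and $|\langle R_k,\phi\rangle|\le Ct_k\|\phi\|_{C^1}$.

The products $\Pi_k=R_{k-1}\cdots R_0$, with $\Pi_0=1$, are supported in a fixed compact set. Spending one derivative on each of the two leftmost factors gives, for $k\ge2$,
$$|\langle\Pi_k,\phi\rangle|\le C^kt_{k-1}t_{k-2}\|\phi\|_{C^2}=C^kt_k^{21/16}\|\phi\|_{C^2}.$$
Iteration therefore yields $\mathbf X=\sum_k t_k^{-1}(\mathbf c_k-1)\Pi_k$. Expand each word by
$$s_1\cdots s_l-1=\sum_j(s_j-1)s_{j+1}\cdots s_l,$$
and collect the terms belonging to each $s\in S$. Their supports are uniformly bounded, and their sum converges because $\sum_k(4m+1)^kC^kt_k^{5/16}<\infty$. Thus $\mathfrak p$ lies in the ideal. So does every $g-1$, by (1) and $gh-1=(g-1)h+(h-1)$. ∎

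**Lemma 3.** *If the Lie algebra of $A$ is perfect, then $\Lambda=\overline\Lambda$.*

*Proof.* For each compact $K\subset A$, we find an identity on the space $C_K^\infty(A;V)$ of functions supported in $K$:
$$1=\sum_i(\gamma_i-1)b_i+r. \tag{2}$$
The sum is finite, the maps $b_i,r$ are continuous and linear into some $C_{K'}^\infty(A;V)$, and $r$ has finite rank.

This suffices. When $Y$ is a point, any linear functional $\ell$ vanishing on $\Lambda$ equals $\ell\circ r$ on $C_K^\infty$, so it is continuous. Hence $\Lambda$ is closed. For general $Y$, apply (2) to the slices $f_y$ of $f\in\ker q$. The remainders $rf_y$ form a smooth family in a finite-dimensional subspace of the $\Lambda$ without parameters, so $f\in\Lambda$.

Identity (2) passes to extensions of representations: lift it from the quotient, then apply the identity for the subrepresentation to the error. So assume that $V$ is irreducible.

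For nonempty, relatively compact open $O\subset A$, let $C_O$ be the convex hull of $\{\rho(\gamma)v:\gamma\in\Gamma\cap O,\ |v|\le1\}$. Let $V_O$ be the largest subspace in $C_O$. Any such $O$ is covered by finitely many right $\Gamma$-translates of any other, so $V_O$ is independent of $O$. Since $\rho(\gamma)V_O=V_{\gamma O}$, it equals $V$ or $0$.

*Case $V_O=V$.* For any $O$, we can write $1=\sum_j\rho(\gamma_j)a_j$ with $\gamma_j\in\Gamma\cap O$, $a_j\in\operatorname{End}V$, and $\sum\|a_j\|$ arbitrarily small. Enlarge $K$ to have interior. Choose bump functions $0\le\phi_i\le1$ with sum $1$ on $K$, and open sets $O_i$ with $O_i^{-1}\operatorname{supp}\phi_i\subset K$. For each $i$, choose $\gamma_{ij}\in O_i$ and $a_{ij}$ as above, with $\sum_{i,j}\|a_{ij}\|\le\frac12$. Put
$$b_{ij}f(x)=a_{ij}(\phi_if)(\gamma_{ij}x),\qquad R=\sum b_{ij}.$$
Then $R$ preserves $C_K^\infty$, and $1-R=\sum(\gamma_{ij}-1)b_{ij}$. In norms defined by left-invariant derivatives,
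$$\|Rf\|_{C^l}\le\tfrac12\|f\|_{C^l}+C_l\|f\|_{C^{l-1}},$$
with no last term for $l=0$. Thus $\|R^k\|_{C^l\to C^l}=O(k^l2^{-k})$. Inverting $1-R$ gives (2).

*Case $V_O=0$.* Now $\rho$ is locally bounded, so the closure $\widetilde A$ of its graph in $A\times GL(V)$ is a Lie group mapping onto $A$. It acts on $C_c^\infty(A;V)$. Let $P$ be the stable term of the derived series of its identity component. Then $P$ is perfect, is normal in $\widetilde A$, maps onto $A$, and meets the graph densely. By Lemma 2, each $X\in\mathfrak p$ and each $g-1$, $g\in P$, acts as a sum $\sum(\gamma_i-1)b_i$.

Let $Z=\ker(P\to A)\subset GL(V)$. If $Z\ne1$, irreducibility gives $\sum_{z\in Z}(z-1)V=V$, and (2) follows.

If $Z=1$, then $P$ is the graph of a smooth representation $\rho'$ of $A$. In the trivialization $f(a)=\rho'(a)f_0(a)$, it acts by left translations. The compactly supported Poincaré lemma in top degree gives $f_0=\sum X_if_i+\psi\int f_0$. Here $\psi$ is fixed, the $X_i$ are right-invariant, and the $f_i$ depend continuously and linearly on $f_0$. This gives (2). ∎

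**Proposition 4.** *Let $\Gamma$ be dense in a simply connected Lie group $G$, let $V$ be a finite-dimensional representation of $\Gamma$, and let $U$ be open in a Euclidean space. In $\Omega=\Omega_c^\bullet(G\times U;V)$, the complex $\overline\Lambda/\Lambda$ is acyclic.*

*Proof.* Complexify $V$. Left-invariant coframes turn forms into vector-valued functions, so Lemmas 1 and 3 apply.

Let $G=A_0\supset\dots\supset A_r=A_{r+1}$ be the derived series. Its terms are closed, each $A_j/A_{j+1}$ is a vector group, and $G\to G/A_j$ has a smooth section [V, §3.18]. The group $\Gamma_j=\Gamma\cap A_j$ is dense in $A_j$ and normal in $\Gamma$. Put $\Lambda_j=\sum_{\gamma\in\Gamma_j}(\gamma-1)\Omega$. Lemma 3 gives $\overline\Lambda_r\subset\Lambda$, so it suffices to show that each complex
$$N_j=(\Lambda+\overline\Lambda_j)/(\Lambda+\overline\Lambda_{j+1}),\qquad j<r,$$
is acyclic.

Let $X_i$ be a basis of the Lie algebra of $A_j$, viewed as left-invariant fields on $G$. Put
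$$h=\sum\iota_{X_i}L_{X_i},\qquad \Delta=dh+hd=\sum L_{X_i}^2 .$$
These operators are continuous and commute with $\Gamma$, so they act on $N_j$. It suffices to prove that $\Delta$ is bijective there.

*Step 1: for every $\lambda\in\mathbb C$, the operator $\Delta-\lambda$ is bijective on $W=\overline\Lambda_j/(\Lambda_j+\overline\Lambda_{j+1})$.*

Write $A_j/A_{j+1}=\mathbb R^m$ and $Y=(G/A_j)\times U$. By Lemma 1, $\Omega/\overline\Lambda_{j+1}$ consists of the compactly supported sections of a finite-rank bundle over $\mathbb R^m\times Y$. The abelian group $D=\Gamma_j/\Gamma_{j+1}$ acts by bundle maps over translations. It is dense in $\mathbb R^m$, so it contains a lattice. Summation over this lattice identifies the lattice coinvariants with the space $\mathcal S$ of compactly supported sections of a bundle over $\mathbb T^m\times Y$.

For a $D$-module $F$, write $[D,F]=\sum_{\gamma\in D}(\gamma-1)F$. A subscript $y$ denotes restriction to the torus over $y$. With $q$ as in Lemma 1 for $A_j$, we have
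$$W=\ker q/[D,\mathcal S],\qquad \ker q_y=\overline{[D,\mathcal S_y]}.$$
By the Leibniz rule, $\Delta$ induces a smooth family of Laplace-type operators $\Delta_y$ on the tori, so each has discrete spectrum. Everything is $C^\infty(Y)$-linear, and a partition of unity lets us work near one point $y_0$.

Choose a circle around $\lambda$ missing the spectrum of $\Delta_y$ for all $y$ near $y_0$. Put
$$\Pi=\frac1{2\pi i}\oint(z-\Delta)^{-1}dz,\qquad R=\frac1{2\pi i}\oint\frac{(z-\Delta)^{-1}}{\lambda-z}\,dz .$$
These smooth families commute with $D$, so they act on $W$. They satisfy $(\Delta-\lambda)R=R(\Delta-\lambda)=1-\Pi$. It remains to show that $\Pi$ vanishes on $W$.

The images $F_y$ of the projections $\Pi_y$ form a finite-rank bundle $F$. Finite-dimensional subspaces are closed, so $F_y\cap\ker q_y=[D,F_y]$. Hence finitely many elements $\gamma_1,\dots,\gamma_l\in D$ give a complex of bundles
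$$F^{\oplus l}\xrightarrow{(\gamma_i-1)}F\xrightarrow{\ q\ }J^*$$
that is exact at $y_0$. By semicontinuity of rank, it is exact, with constant ranks, nearby. Thus $\Pi(\ker q)\subset[D,\mathcal S]$, which proves Step 1.

*Step 2: $\Delta$ is bijective on $N_j$.*

Surjectivity follows because $N_j$ is a quotient of $W$.

On $\Omega/\overline\Lambda_j=C_c^\infty(Y;J^*)$, the operator $\Delta$ is a matrix function independent of the $U$-variable. It commutes with $\Gamma$, which has dense orbits on $G/A_j$. So its characteristic polynomial $\chi$ is constant, and $\chi(\Delta)\Omega\subset\overline\Lambda_j$.

Suppose that $f\in\overline\Lambda_j$ and $\Delta f\equiv\sum(\gamma-1)f_\gamma$ modulo $\overline\Lambda_{j+1}$. Then, in $W$,
$$\Delta\chi(\Delta)f=\sum(\gamma-1)\chi(\Delta)f_\gamma .$$
By Step 1, $\Delta\chi(\Delta)$ has a $\Gamma$-equivariant inverse on $W$. Hence $f\in\sum(\gamma-1)W$, so $f$ vanishes in $N_j$. ∎

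## 3. Proof of Theorem A

We use the following structure theorem.

**Salem's theorem** [Sa]. *Lift a complete pseudogroup of local isometries of $T$ to the orthonormal frame bundle $\pi:\widetilde T\to T$. Its orbit closures are the fibres of a submersion onto a manifold $B$. Over a small ball $U$ around any point of $B$, it is equivalent to the left action on $G\times U$ of a dense subgroup $\Gamma$ of a simply connected Lie group $G$.*

In particular, $T/\overline{\mathcal H}=B/O(n)$ has smooth partitions of unity. An equivalence of pseudogroups identifies the Haefliger complexes: one cuts a form by a partition of unity and transports the pieces. This preserves nonnegativity of functions.

**Coefficients.** Let $E_x^0$ be the sum of the spaces $(h-1)E_x$, over germs $h\in\mathcal H$ covering the identity germ at $x$. By completeness, such germs at points near $x$ extend to a fixed connected neighbourhood. The extensions cover isometries, hence still cover the identity. Thus $E^0$ is an invariant flat subbundle.

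Compactly supported $E^0$-valued forms lie in $\Lambda_c$, and $I$ annihilates $E^0$. We may therefore replace $E$ by $E/E^0$. The base pseudogroup now acts on $E$, and in Salem's model $\pi^*E$ becomes $G\times U\times V$ for a representation $V$ of $\Gamma$.

**On the frame bundle.** We claim that the following four complexes are acyclic on $\widetilde T$:
$$N_c,\qquad N_{lc},\qquad \operatorname{Cone}(I\to\widehat Q_c^{\,*}),\qquad \operatorname{Cone}(\widehat Q_{lc}\to I_c^*). \tag{3}$$

As $U\subset B$ varies, partitions of unity show that the last three are bounded complexes of fine sheaves. The duals restrict by transposing extension by zero. The compactly supported sections of $N_{lc}$ form $N_c$. A bounded exact complex of fine sheaves has exact global sections, with or without compact supports, so it suffices to check stalks.

The stalk of $N_{lc}$ at $b$ is $N_c(U)/N_c(U\setminus\{b\})$, which is acyclic by Proposition 4.

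Let $I_G$ be the finite-dimensional complex of $\Gamma$-invariant $V^*$-valued forms on $G$. By Lemma 1 and Stokes' theorem, up to a shift of degrees,
$$I(U)=I_G\otimes\Omega(U),\qquad \widehat Q_{lc}(U)=I_G^*\otimes\Omega(U),$$
and similarly with compact supports. Both maps in (3) are therefore the map $\Omega(U)\to\Omega_c(U)^*$, tensored with a finite-dimensional complex. For a ball $U$ this is a quasi-isomorphism, by the Poincaré lemmas. The claim follows.

**Descent to $T$.** We use Cartan's argument [GS, Chapter 5], once for all four complexes. Let $C$ be one of them. Let $\theta^a$ and $R^a$ be the components of the Levi-Civita connection and its curvature, and let $\iota_a$ be contraction with the fundamental vector fields.

These operators, and averaging over $O(n)$, are continuous, commute with $\mathcal H$, and respect the support conditions. So they act on $C$, by signed transposition on the duals, and satisfy the usual identities. Call an element *averaged* if it lies in the image of the averaging projection.

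The horizontal averaged elements form the corresponding complex on $T$. The identification is $\pi^*$ on forms and the transpose of fibre integration on duals. The projection formula makes these compatible. Forms integrated over the fibres carry the fibre orientation twist, which only changes the $O(n)$-action by a sign.

Let $\alpha\in C$ be closed, horizontal and averaged. Let $u^a$ be the coordinates on $\mathfrak o(n)$, and put $\iota=\sum u^a\iota_a$. On the averaged elements of $\mathbb R[u]\otimes C$ we have $\iota^2=0$ and $d\iota+\iota d=0$. These elements form a direct summand of an acyclic complex, so we can successively solve
$$d\beta_0=\alpha,\qquad d\beta_{j+1}=\iota\beta_j$$
with averaged $\beta_j$. The degree in $C$ drops by two each time, so the process ends. Then $\beta=\sum\beta_j$ satisfies $(d-\iota)\beta=\alpha$.

Substitute $R^a$ for $u^a$ to obtain an averaged element $c=\beta(R)$. Expand it as $c=c_0+\sum\theta^ac_a+\cdots$, with horizontal coefficients. Modulo multiples of the $\theta^a$, we have $d\theta^a\equiv R^a$, $dR^a\equiv0$ and $\iota_ac\equiv c_a$. Hence
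$$dc_0\equiv dc-\sum R^a\iota_ac\equiv\big((d-\iota)\beta\big)(R)=\alpha .$$
Both ends are horizontal, so $dc_0=\alpha$. Thus the complexes (3) are acyclic on $T$.

**Conclusion.** We have proved the two comparisons with reduced cohomology, the $lc$ duality, and
$$H^{n-k}(I)\cong H^k(Q_c)^*. \tag{4}$$

Choose a basis $\mathcal B$ of $H^k(Q_c)$. By (4), the Fréchet space of closed invariant $(n-k)$-forms maps continuously onto $\mathbb R^{\mathcal B}$, with kernel the exact forms. By surjectivity, a continuous seminorm can dominate only finitely many coordinates. So $\mathcal B$ is countable, and the open mapping theorem gives $H^{n-k}(I)\cong\mathbb R^{\mathcal B}$ topologically. Its continuous dual is therefore $H^k(Q_c)$.

If $T/\overline{\mathcal H}$ is compact, then $Q_c=Q_{lc}$ and $I=I_c$. So $H^k(Q_c)$ is canonically its own algebraic bidual, and is finite-dimensional. ∎

## 4. Proof of Theorem B

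Let $p=\dim\mathcal F$. Forms on $M$ are twisted by the orientation bundle of the leaves where appropriate. Let $F^r$ be the $r$-th power of the ideal of forms vanishing on the leaves. It is preserved by $d_\kappa$. Rummler's formula [R] says that the characteristic form $\chi_g$ and the mean curvature form $\kappa_g$ of a metric satisfy
$$d\chi_g+\kappa_g\wedge\chi_g\in F^2 .$$

**A nonnegative form.** We may take $T=\bigsqcup T_a$, coming from a regular foliated atlas with charts $\mathbb R^p\times T_a$. Fix a nonnegative bump $p$-form $\omega$ on $\mathbb R^p$ of integral $1$, and put $\tau\alpha=\sum_a\alpha|_{T_a}\wedge\omega$. This is defined on $\Omega_{lc}$ and commutes with $d_\kappa$.

For a compactly supported 1-form $\alpha$, we claim that
$$\tau(h^*\alpha-\alpha)\in d\theta+F^2$$
for some $\theta\in F^1$ supported on leaves meeting $\operatorname{supp}\alpha$. By cutting and telescoping, we may assume that $h$ is a transition between two charts and that $\alpha$ has small support. Choose a bump form $\omega'$ in the overlap, with integral $1$ on the plaques near $\operatorname{supp}\alpha$. In either chart, the Poincaré lemma with parameters gives $\omega'-\omega\equiv d\eta$ modulo $F^1$ over these plaques, with $\eta$ compactly supported along them. Then $\alpha\wedge(\omega-\omega')\equiv d(\alpha\wedge\eta)$ modulo $F^2$. Subtracting the identities for the two charts proves the claim.

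Apply the claim to the terms of $d_\kappa\zeta\in\Lambda_{lc}$. The resulting forms have a locally finite sum $\theta\in F^1$. Since $\kappa\wedge\theta\in F^2$, the form $\chi_0=\tau\zeta-\theta$ satisfies $d_\kappa\chi_0\in F^2$. On each leaf it is nonnegative and somewhere positive.

**A positive form.** Each point can be carried into the set where $\chi_0$ is positive by a composition of flows of compactly supported fields tangent to $\mathcal F$. Such diffeomorphisms preserve $\kappa$, $F^2$ and nonnegativity. Choose countably many of them, $\varphi_k$, so that the sets where $\varphi_k^*\chi_0$ is positive cover $M$. For sufficiently small $c_k>0$, the series
$$\chi=\sum_kc_k\varphi_k^*\chi_0$$
converges in $C^\infty$. Then $\chi$ is positive on all leaves, and $d_\kappa\chi\in F^2$.

**The metric.** Following Sullivan [Su], the vectors $v$ with $(\iota_v\chi)|_{T\mathcal F}=0$ form a complement to $T\mathcal F$. Declare this complement orthogonal to the leaves, give it the prescribed metric, and give the leaves a metric with volume form $\chi$. Then $\chi-\chi_g\in F^2$, so $d_\kappa\chi_g\in F^2$. Rummler's formula gives $\kappa_g=\kappa$.

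**Converse.** Take a finite atlas and a subordinate partition of unity $\phi_a$. Define $\zeta|_{T_a}$ by integrating $\phi_a\chi_g$ along plaques. It has the required positivity. By Rummler's formula,
$$d_\kappa\zeta|_{T_a}=\sum_b\int(\phi_b\,d\phi_a-\phi_a\,d\phi_b)\wedge\chi_g .$$
The terms $(a,b)$ and $(b,a)$ cancel modulo $\Lambda_c$. ∎

## 5. Proof of Theorem C

**The form $\kappa$.** The natural metric on $\widetilde T$ induces a density $\sigma$ along the orbit closures. It is invariant under $\mathcal H$ and $O(n)$. In Salem's model, write $\sigma=e^w\mu$, with $\mu$ a right Haar density.

The $\mathcal H$-invariant vector fields $X$ are $C^\infty(U)$-combinations of left-invariant fields on $G$ and fields on $U$. They preserve $\mu$, so
$$L_X\sigma=\kappa(X)\sigma,\qquad \kappa=dw .$$
This identity defines a global closed 1-form $\kappa$, invariant under $\mathcal H$ and $O(n)$. It vanishes on fundamental fields, so it descends to a closed basic form. The line bundle with connection $d_\kappa$ is complete, since holonomy acts trivially in the given trivialization.

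**A cocycle.** Write $\int$ for integration over the orbit closures in $\widetilde T$. By Lemma 1, a function $f$ lies in $\overline\Lambda_{lc}$ exactly when $\int f\sigma=0$. A 1-form $\alpha$ does so exactly when $\int\alpha(X)\sigma=0$ for all invariant $X$.

Using a partition of unity on $B$, choose $f\in\Omega^0_{lc}$ with $\int f\sigma=1$. Then
$$\int(d_\kappa f)(X)\,\sigma=\int L_X(f\sigma)=X\int f\sigma=0 .$$
So $d_\kappa f\in\overline\Lambda_{lc}$. Since $N_{lc}$ is acyclic, we can change $f$ by an element of $\overline\Lambda_{lc}$ to obtain $d_\kappa f\in\Lambda_{lc}$, still with $\int f\sigma=1$.

**Positivity.** We use an approximation, as in [H] and [N, §6]. In the model near $b\in B$, represent $f$ by a smooth family $f_u\in C_c^\infty(G)$. Choose $0\le\psi\in C_c^\infty(G)$ with $\int\psi\sigma_b=1$, and a compact set $K$ with interior on which $\psi>0$.

Cut functions by a fixed partition of unity on $G$ and translate the pieces into $K$ by elements of $\Gamma$. This defines a continuous map $\Phi:C_c^\infty(G)\to C_K^\infty(G)$ equal to the identity modulo $\Lambda$, also in families. Since $f_b-\psi\in\overline\Lambda$, some $\lambda\in\Lambda$ satisfies
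$$\sup|\Phi(f_b-\psi-\lambda)|<\min_K\psi .$$
Then $\psi+\Phi(f_u-\psi-\lambda)$ is a nonnegative representative of the class of $f$ for $u$ near $b$.

These local representatives all represent the same class, so a partition of unity on $B$ glues them to a nonnegative representative of that class. Average it over $O(n)$. We obtain $\zeta\ge0$ on $T$, with $d_\kappa\zeta\in\Lambda_{lc}$ and $\int(\pi^*\zeta)\sigma=1$. The open set $\{\zeta>0\}$ meets every orbit closure, hence every orbit. Now apply Theorem B with the given transverse metric. ∎

## 6. Why the smoothing argument cannot replace §2

Nothing above depends on this section.

Lemma 4.8 of [N] concerns a pseudogroup with an invariant parallelism and a compact space of orbit closures. Let $s$ average the flows of the parallelism against a bump density. The lemma implies that $1-s$ is injective on $\overline\Lambda/\Lambda$. Its proof applies Riesz theory to the restriction of a compact operator to $\Lambda$. That restriction need not be compact, because $\Lambda$ need not be closed.

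For a counterexample, let $\Gamma$ be generated by $z\mapsto z+1$ and $z\mapsto2z$ on the upper half-plane. The action is complete, it preserves the parallelism $y\partial_x,y\partial_y$, and its space of orbit closures is a circle. One permitted operator is
$$sf(x,y)=\iint f(x+by,ay)\,\alpha(a)\beta(b)\,da\,db .$$
Here $\alpha$ and $\beta$ are bump probability densities near $1$ and $0$, with $\alpha(1)>0$ and $\widehat\beta(t)=\int e^{2\pi itb}\beta(b)\,db\ge0$. Put
$$s_0u(t)=\widehat\beta(t)\int u(at)\alpha(a)\,da .$$

Call a sequence $(u_k)_{k\ge0}$ of smooth functions *dyadic* if $\operatorname{supp}u_k\subset[2^k/C,2^kC]$ and $\|u_k\|_{C^r}=O(2^{-kl})$ for all $r,l$. Fix $\psi\in C_c^\infty(\mathbb R)$ whose integer translates sum to $1$. To a dyadic sequence associate
$$u=\sum_ku_k,\qquad f=\psi(x)\sum_k2^{-k}e^{2\pi i2^kx}u_k(2^ky).$$
Functions with the same periodization under some $2^{-l}\mathbb Z$ agree modulo $\Lambda$. Consequently:

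- Each term of $f$ lies in $\Lambda$, so $f\in\overline\Lambda$.
- Modulo $\Lambda$, applying $s$ replaces $u_k$ by $s_0u_k$.
- Modulo $\Lambda$, shifting the sequence replaces $f(z)$ by $f(2z)$, so it preserves the class.

We claim that $f\in\Lambda$ exactly when $u$ vanishes near $+\infty$. If $u$ vanishes there, change $u_0$ to make $u=0$. The partial sums then form a dyadic sequence, and $(u_k)$ is that sequence minus its shift. So $f\in\Lambda$. Conversely, for any compactly supported $g$, the germ at $t=+\infty$ of
$$\sum_{k\in\mathbb Z}2^k\int g(x,2^{-k}t)\,e^{-2\pi i2^kx}\,dx$$
is unchanged by both generators of $\Gamma$. It therefore vanishes for $g\in\Lambda$. For $g=f$ it is the germ of $u$, which proves the claim.

Choose a smooth cutoff $0\le\eta\le1$, equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. Choose a nonzero $v\ge0$ in $C_c^\infty(2,\infty)$. Since $\sup_{t\ge1}\widehat\beta(t)<1$, the series $u=\sum_m(\eta s_0)^mv$ converges uniformly. The equation $u=v+\eta s_0u$ shows that $u$ is smooth and rapidly decreasing with all derivatives. It also shows that $u\ge0$ has unbounded support, because $\alpha(1)>0$ and $\widehat\beta$ has isolated zeros.

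Cut $u$ into a dyadic sequence. As $u-s_0u$ vanishes near $+\infty$, we obtain
$$f\in\overline\Lambda\setminus\Lambda,\qquad (1-s)f\in\Lambda .$$
The real or imaginary part of $f$ contradicts the lemma. In [N] the lemma is also applied to minimal pseudogroups. This example is not minimal, but the proof of the lemma makes no use of minimality.

## References

- [A] J. A. Álvarez López, *Duality in the spectral sequence of Riemannian foliations*, Amer. J. Math. 111 (1989).
- [AK] J. A. Álvarez López and Y. A. Kordyukov, *Long time behavior of leafwise heat flow for Riemannian foliations*, Compositio Math. 125 (2001).
- [AM] J. A. Álvarez López and X. M. Masa, *Morphisms between complete Riemannian pseudogroups*, Topology Appl. 155 (2008).
- [DN] C. M. Dawson and M. A. Nielsen, *The Solovay–Kitaev algorithm*, Quantum Inf. Comput. 6 (2006).
- [Dol] D. Dolgopyat, *On mixing properties of compact group extensions of hyperbolic systems*, Israel J. Math. 130 (2002).
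- [Dom] D. Domínguez, *Finiteness and tenseness theorems for Riemannian foliations*, Amer. J. Math. 120 (1998).
- [GS] V. Guillemin and S. Sternberg, *Supersymmetry and Equivariant de Rham Theory*, Springer, 1999.
- [H] A. Haefliger, *Some remarks on foliations with minimal leaves*, J. Differential Geom. 15 (1980).
- [K] G. Kuperberg, *How hard is it to approximate the Jones polynomial?*, Theory Comput. 11 (2015).
- [M] X. Masa, *Duality and minimality in Riemannian foliations*, Comment. Math. Helv. 67 (1992).
- [Me] G. H. Meisters, *Translation-invariant linear forms and a formula for the Dirac measure*, J. Funct. Anal. 8 (1971).
- [N] H. Nozawa, *Haefliger cohomology of complete Riemannian foliations*, arXiv:1209.3817.
- [NR] H. Nozawa and J. I. Royo Prieto, *Tenseness of Riemannian flows*, Ann. Inst. Fourier 64 (2014).
- [R] H. Rummler, *Quelques notions simples en géométrie riemannienne et leurs applications aux feuilletages compacts*, Comment. Math. Helv. 54 (1979).
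- [Sa] É. Salem, *Une généralisation du théorème de Myers–Steenrod aux pseudogroupes d'isométries*, Ann. Inst. Fourier 38 (1988). See also Salem's appendix to P. Molino, *Riemannian Foliations*, Birkhäuser, 1988.
- [Su] D. Sullivan, *A homological characterization of foliations consisting of minimal surfaces*, Comment. Math. Helv. 54 (1979).
- [V] V. S. Varadarajan, *Lie Groups, Lie Algebras, and Their Representations*, Springer, 1984.
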